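\documentclass[a4paper]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\cl}{\operatorname{cl}}

\title[Simple groups from higher rank graphs]{Simple groups of type $\mathrm{F}_{\infty}$ via higher rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group which Lawson, Sims and Vdovina attach to a higher rank graph is of type $\FF_{\infty}$ whenever the graph is cofinal, and that so is every subgroup containing its commutator subgroup.
For aperiodic graphs, the commutator subgroup is an infinite simple group of type $\FF_{\infty}$ exactly when the graph is cofinal.
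We also show that type $\FF_{n}$ passes from the topological full group of any purely infinite minimal ample groupoid to its commutator subgroup, whatever the index.
\end{abstract}
\maketitle

\section{Introduction}

An element of a Thompson group is a recipe: cut a space into finitely many pieces, and then put the pieces back differently.
There is no bound on the number of pieces.
Why, then, should the group have a finite description?
The usual answer is that when there are many pieces some of the cuts can be undone, and in so many ways that the choice hardly matters.
This answer depends on having the right pieces to hand.
If they come in several types, then a very large collection of pieces may contain nothing that results from a single cut.
Our response is to use two unrelated sets of rules.
The rules for cutting come from a higher rank graph, whereas the rules for gluing come from an abelian group that records which collections of pieces are equivalent.

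Let $C$ be a row finite higher rank graph with no sources and finitely many identities.
Lawson, Sims and Vdovina \cite{LSV} constructed from $C$ a Boolean inverse monoid $\mathsf{B}(C)$ whose group of units $\mathscr{G}(C)$ generalizes the Brin--Thompson groups $nV$.
Their main theorem \cite[Theorem~7.15]{LSV} says that, for $C$ aperiodic and cofinal, $\mathscr{G}(C)$ is either a finite symmetric group or a full group of homeomorphisms acting minimally on the Cantor space.
We shall prove that, under the same hypotheses, the first alternative never occurs, the commutator subgroup $\mathscr{G}(C)'$ is simple, and {\em every normal subgroup of $\mathscr{G}(C)$ is of type $\FF_{\infty}$}.
In particular, both $\mathscr{G}(C)$ and $\mathscr{G}(C)'$ are finitely presented.
For these two groups, type $\FF_{\infty}$ needs only cofinality.
The full statement is Theorem~\ref{them:main}.

The closest earlier results are due to Matui and to Li.
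In rank one, for irreducible shifts of finite type, Matui proved that the group is of type $\FF_{\infty}$ \cite[Theorem~6.21]{Matui}.
He proved that its commutator subgroup is finitely generated, and is of type $\FF_{\infty}$ when it has finite index \cite[Corollary~6.25]{Matui}.
In higher rank, Li \cite[Section~7]{Li} proved that the group is of type $\FF_{\infty}$ when there are at least two loops of every colour at every identity, and deduced the same for products of irreducible shifts of finite type; the groups $nV$ had been treated in \cite{FMWZ}.
We go beyond these results in two ways.
We need no hypothesis on loops, and we reach commutator subgroups of infinite index.
As far as we know, the latter were not known in general to be finitely presented even in rank one.

\begin{remark}{\em
Our theorem contains the simplicity predicted in \cite[Conjecture~7.16]{LSV}, without the extra hypothesis made there, but we do not regard that part as new.
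It follows from \cite[Theorem~4.16]{Matui} once pure infiniteness has been checked, and the strongly connected case is in \cite{Yang}.
Our contribution is the finiteness properties.}
\end{remark}

The results we quote are collected in Section~2.
In Section~3, we prove that type $\FF_{n}$ passes to the commutator subgroup in the setting of Boolean inverse monoids; no graphs are involved.
Section~4 deals with cutting, and produces a highly connected complex on which $\mathscr{G}(C)$ acts, in general with infinitely many orbits.
Section~5 deals with gluing, and shows that $\mathscr{G}(C)$ is of type $\FF_{\infty}$.
The main theorem is assembled in Section~6, and Section~7 contains examples, one of which shows that cofinality cannot be omitted.

\begin{center}
{\bf Some notation}
\end{center}

\begin{itemize}
\item $G(e)$ the group of units that act as the identity outside the idempotent $e$. Section~2.1.
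\item $\mathsf{K}(S)$ the abelian group of classes of non-zero idempotents. Section~3.1.
\item $X(u)$ the complex of disjoint embeddings into $u$. Section~3.2.
\item $\mathsf{D}(v)$ the poset of dissections of the identity $v$. Section~4.1.
\item $\mathcal{P}$ the poset of frames of $1$. Section~4.2.
\item $Y$ the complex of short chains in $\mathcal{P}$. Section~4.3.
\item $\mathcal{R}_{j}(J)$ the poset of forests on the frame $J$ having at most $j$ roots. Section~5.3.
\end{itemize}

\section{Background definitions}

\subsection{Boolean inverse monoids}

We use the terminology of \cite[Section~2]{LSV}.
Let $S$ be a Boolean inverse monoid with group of units $G$.
The {\em domain} and {\em range} of $s \in S$ are $\dd(s) = s^{-1}s$ and $\rr(s) = ss^{-1}$.
Finitely many elements with pairwise orthogonal domains and pairwise orthogonal ranges have a join.
For idempotents, $\bar{e}$ is the complement of $e$, and $e \setminus f = e\bar{f}$.
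The symbol $<$ always denotes strict inequality.
Idempotents $e$ and $f$ are {\em equivalent} if $e = \dd(s)$ and $f = \rr(s)$ for some $s$, and $[e]$ is the class of $e$.
Put
$$G(e) = \{g \in G \colon g\bar{e} = \bar{e}\}.$$
The map $g \mapsto ge$ identifies $G(e)$ with the group of units of $eSe$, so $G(e) \cong G(f)$ when $[e] = [f]$.
We have $gG(e)g^{-1} = G(geg^{-1})$.
If $ef = 0$ then $G(e)$ and $G(f)$ commute and intersect trivially.

\subsection{Higher rank graphs}

Let $k \geq 1$ and let $C$ be a $k$-graph \cite{KP}, with degree map $d \colon C \rightarrow \mathbb{N}^{k}$ and set of identities $C_{o}$.
The domain of an arrow $a$ is $\dd(a)$.
The set $vC$ consists of the arrows with codomain $v$, and $C_{\mm}$ of those with degree $\mm$.
The generators of $\mathbb{N}^{k}$ are $\varepsilon_{1}, \ldots, \varepsilon_{k}$.
We call $C$ {\em admissible} if $C_{o}$ and all the sets $vC_{\mm}$ are finite and non-empty.
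These are the standing assumptions of \cite{LSV}, and we make them from now on.

Let $C^{\infty}$ be the compact space of infinite paths, called $k$-tilings in \cite{LSV}.
It has a base of non-empty compact open {\em cylinders} $Z(a) = \{w \colon w(\mathbf{0},d(a)) = a\}$.
The map $w \mapsto aw$ is a homeomorphism from $Z(\dd(a))$ to $Z(a)$, and the cylinders $Z(x)$, where $x \in vC_{\mm}$, partition $Z(v)$.
Arrows $a$ and $b$ are {\em independent} if $aC \cap bC = \varnothing$ or, equivalently, $Z(a) \cap Z(b) = \varnothing$.
The groupoid $\mathcal{G}(C)$ consists of the triples $(aw, d(a) - d(b), bw)$.

By \cite[Sections~6 and~8]{LSV}, $\mathsf{B}(C)$ is the countable Boolean inverse monoid of compact open bisections of $\mathcal{G}(C)$, and $\mathscr{G}(C)$ is its group of units.
The reader may take this as the definition.
Idempotents are identified with compact open subsets of $C^{\infty}$.
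We identify an arrow $a$ with the bisection $\{(aw,d(a),w) \colon w \in Z(\dd(a))\}$.
This is injective and respects products of composable arrows.
An identity $v$ becomes the idempotent $Z(v)$, the two meanings of $\dd(a)$ agree, and $\rr(a) = Z(a)$; we never use $\rr$ for codomains.
Each element of $\mathsf{B}(C)$ is a finite join of elements $ab^{-1}$ with $\dd(a) = \dd(b)$.

The graph $C$ is {\em aperiodic} if for any distinct $a$ and $b$ with the same domain there is an $x$ for which $ax$ and $bx$ are independent.
It is {\em cofinal} if for each $v \in C_{o}$ there is an $\mm$ such that $vC\dd(x) \neq \varnothing$ for all $x \in C_{\mm}$.
This agrees with the definition by finite large subsets in \cite[Section~7.2]{LSV}: take $\mm$ above the degrees of all their elements.

We shall need the following, which is \cite[Theorem~4.16]{Matui}.
A groupoid is {\em purely infinite} if each clopen set of units contains two disjoint clopen subsets equivalent to itself.

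\begin{theorem}\label{them:matui}
Let $G$ be the topological full group of a second countable, Hausdorff, effective, minimal, purely infinite \'etale groupoid whose unit space is the Cantor space.
Then each non-trivial subgroup of $G$ normalized by $G'$ contains $G'$.
\end{theorem}

\subsection{Posets}

Topological terms applied to a poset refer to its complex of chains.
A space is $(-1)$-connected if it is non-empty.
We write $[p,q]$ and $(p,q)$ for closed and open intervals.
Parts (1) and (2) below are due to Quillen \cite{Quillen}; see also \cite[Section~10]{Bjorner}.
Part (3) is \cite[Theorem~5.1]{Walker}, and part (4) is elementary homotopy theory.

\begin{lemma}\label{lem:top}\mbox{}
\begin{enumerate}
\item Order-preserving maps $\phi$ and $\psi$ with $\phi(p) \leq \psi(p)$ for all $p$ are homotopic.
\item Let $\pi \colon P \rightarrow Q$ be order-preserving. If $Q$ and all the posets $\{p \colon \pi(p) \leq q\}$, where $q \in Q$, are $m$-connected then so is $P$.
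\item If $p < q$ and $p' < q'$, then the poset $[p,q] \times [p',q']$ with its least and greatest elements removed is homeomorphic to the suspension of the join $(p,q) \ast (p',q')$.
\item Let $K \cup T$ be a union of subcomplexes, where $T$ is contractible and $K \cap T$ is $(m-1)$-connected. Then $K \rightarrow K \cup T$ is bijective on $\pi_{i}$ for $i < m$ and surjective on $\pi_{m}$.
\end{enumerate}
\end{lemma}

\subsection{Finiteness properties}

A group is of {\em type $\FF_{n}$} if it has a classifying space with finite $n$-skeleton, and of {\em type $\FF_{\infty}$} if this holds for every $n$.
Types $\FF_{1}$ and $\FF_{2}$ mean finitely generated and finitely presented.
Type $\FF_{n}$ is preserved by extensions and by commensurability, and finitely generated abelian groups are of type $\FF_{\infty}$ \cite[Section~7.2]{Geoghegan}.
We use two criteria of Brown \cite[Sections~1--3]{Brown}; see also \cite[Sections~7.3 and~7.4]{Geoghegan}.

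\begin{theorem}\label{them:brown}
Let the group $G$ act cellularly on a contractible complex $E$.
Each of the following implies that $G$ is of type $\FF_{n}$.
\begin{enumerate}
\item For each $p \leq n$, there are finitely many orbits of $p$-cells and their stabilizers are of type $\FF_{n-p}$.
\item The action is free, $E$ is an increasing union of invariant subcomplexes $E_{1}, E_{2}, \ldots$ with finitely many orbits of cells in each dimension, and for each $j$ there is $j' \geq j$ such that every map from a sphere of dimension less than $n$ to $E_{j}$ is null-homotopic in $E_{j'}$.
\end{enumerate}
\end{theorem}

\section{Commutator subgroups from suitable Boolean inverse monoids}

Throughout this section, $S$ is a Boolean inverse monoid with group of units $G$ which satisfies the following.\\

\noindent
{\bf Condition (PI).} We have $0 \neq 1$, and for any non-zero idempotents $e$ and $f$ there is $s \in S$ with $\dd(s) = e$ and $\rr(s) < f$.

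\begin{remark}{\em
The compact open bisections of a purely infinite minimal ample groupoid with compact unit space satisfy (PI).
Indeed, minimality and compactness cut $e$ into finitely many parts equivalent to subsets of $f$, and pure infiniteness gives any number of disjoint copies of $f$ inside $f$.
The groupoid need be neither Hausdorff nor effective.}
\end{remark}

\subsection{Moving idempotents}

Condition (PI) makes the Boolean algebra of idempotents atomless.
It follows that any finite list of classes of non-zero idempotents has pairwise orthogonal representatives.
Let $\mathsf{K}(S)$ be the set of these classes, and put $[e] + [f] = [e \vee f]$ when $ef = 0$.
The first lemma is an argument of Cuntz \cite{Cuntz}, and the two after it are familiar for full groups.

\begin{lemma}\label{lem:group}
$\mathsf{K}(S)$ is an abelian group.
\end{lemma}
\begin{proof}
Addition is everywhere defined, and is well-defined because orthogonal joins exist.
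It is commutative and associative.
Given $e$ and $f$, take $s$ as in (PI).
Then $[e] + [f \setminus \rr(s)] = [f]$.
A non-empty commutative semigroup in which every equation $\alpha + \xi = \beta$ has a solution is a group.
\end{proof}

Note that the zero of $\mathsf{K}(S)$ is the class of a {\em non-zero} idempotent.

\begin{lemma}\label{lem:extend}
Let $s \neq 0$ and let $u$ be an idempotent with $\dd(s) < u$ and $\rr(s) < u$.
Then $g\dd(s) = s$ for some $g \in G(u)$.
\end{lemma}
\begin{proof}
By cancellation in $\mathsf{K}(S)$, there is an element $t$ with domain $u \setminus \dd(s)$ and range $u \setminus \rr(s)$.
Take $g = s \vee t \vee \bar{u}$.
\end{proof}

\begin{lemma}\label{lem:onto}
For each non-zero idempotent $e$, the map $G(e) \rightarrow G/G'$ is surjective.
\end{lemma}
\begin{proof}
If $0 < u < 1$ then $G(u)$ is conjugate to a subgroup of $G(e)$, by (PI) and Lemma~\ref{lem:extend}.
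So it suffices to show that these groups $G(u)$ generate $G$.
Let $g \in G$, and write $1$ as an orthogonal join of non-zero idempotents $p_{1}, \ldots, p_{4}$.
Choose $j$ with $f = p_{1}g^{-1}p_{j}g \neq 0$, and let $u$ be a join of three of the $p_{i}$, among them $p_{1}$ and $p_{j}$.
The domain and range of $gf$ are strictly below $u$, so $hf = gf$ for some $h \in G(u)$.
Then $h^{-1}g \in G(\bar{f})$, and $0 < \bar{f} < 1$.
\end{proof}

\subsection{A contractible complex}

Fix an idempotent $0 < y < 1$ and a subgroup $A \leq G(y)$.
If $\dd(s) = y$ then all the elements of $sA$ have domain $y$ and range $\rr(s)$; we call $\rr(s)$ the range of $sA$.\\

\noindent
{\bf Definition.} For a non-zero idempotent $u$, the simplicial complex $X(u)$ has as vertices the sets $sA$ with $\dd(s) = y$ and $\rr(s) < u$.
Finitely many vertices form a simplex when their ranges are pairwise orthogonal and have join strictly below $u$.\\

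For trivial $A$, complexes of this kind are familiar from homological stability; compare \cite{SW, KLMMS}.
The purpose of $A$ is to put a copy of itself into every stabilizer.

\begin{lemma}\label{lem:contractible}
$X(u)$ is contractible.
\end{lemma}
\begin{proof}
All the complexes $X(u)$ are non-empty by (PI).
Suppose that they are all $(m-1)$-connected, where $m \geq 0$.
Let $L$ be a finite subcomplex of $X(u)$ of dimension at most $m$, with vertices $v_{1}, \ldots, v_{q}$ having ranges $e_{1}, \ldots, e_{q}$.
We show that $L \rightarrow X(u)$ is null-homotopic, which completes the induction.

Since there are no atoms, there are pairwise orthogonal non-zero idempotents $f_{i} \leq e_{i}$.
Choose a vertex $w_{i}$ with range strictly below $f_{i}$.
For $0 \leq j \leq q$, let $\phi_{j}$ send $v_{i}$ to $w_{i}$ if $i \leq j$, and to $v_{i}$ otherwise.
Shrinking ranges takes simplices to simplices, so $\phi_{j} \colon L \rightarrow X(u)$ is simplicial.
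The map $\phi_{0}$ is the inclusion, and the image of $\phi_{q}$ lies in a simplex.

It remains to compare $\phi_{j-1}$ with $\phi_{j}$.
They agree outside the open star of $v_{j}$.
They take the link of $v_{j}$ in $L$, which has dimension at most $m-1$, into $X(u \setminus e_{j})$.
By hypothesis, this map of the link extends to a continuous map $\psi$ from the closed star to $X(u \setminus e_{j})$.
On the closed star, $\phi_{j-1}$ and $\psi$ take values in the cone $v_{j} \ast X(u \setminus e_{j})$, whereas $\phi_{j}$ and $\psi$ take values in the cone $w_{j} \ast X(u \setminus e_{j})$.
Both cones are subcomplexes of $X(u)$.
The three maps of the star are thus homotopic relative to the link, and so $\phi_{j-1} \simeq \phi_{j}$.
\end{proof}

The group $G(u)$ acts on $X(u)$ by left multiplication.

\begin{lemma}\label{lem:stabilizers}
The action is transitive on ordered $p$-simplices.
The stabilizer of $(s_{0}A, \ldots, s_{p}A)$ is
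$A_{0} \times \cdots \times A_{p} \times G(f)$,
where each $A_{i}$ is conjugate to $A$ in $G$, and $f$ is a non-zero idempotent with $[f] = [u] - (p+1)[y]$.
\end{lemma}
\begin{proof}
If $(t_{0}A, \ldots, t_{p}A)$ is another ordered simplex, apply Lemma~\ref{lem:extend} to $\bigvee_{i} t_{i}s_{i}^{-1}$.
This proves transitivity.
Put $f = u \setminus \bigvee_{i} \rr(s_{i})$.
Choose $g_{i} \in G$ with $g_{i}y = s_{i}$, and put $A_{i} = g_{i}Ag_{i}^{-1} \leq G(\rr(s_{i}))$.
For $a \in A$, we have $(g_{i}ag_{i}^{-1})s_{i} = s_{i}a$.
So the product in the statement is direct and fixes each $s_{i}A$.
Conversely, if $g \in G(u)$ fixes each $s_{i}A$ then $gs_{i} = s_{i}a_{i}$ with $a_{i} \in A$.
Put $h = \prod_{i} g_{i}a_{i}g_{i}^{-1}$.
Then $h^{-1}gs_{i} = s_{i}$ for all $i$, and so $h^{-1}g \in G(f)$.
\end{proof}

\subsection{Passing to subgroups}

We now make two different choices of $y$ and $A$.

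\begin{theorem}\label{them:commutator}
Let $S$ be a Boolean inverse monoid satisfying (PI) whose group of units $G$ is of type $\FF_{n}$, where $n \geq 1$.
Then every subgroup $N$ with $G' \leq N \leq G$ is of type $\FF_{n}$.
\end{theorem}
\begin{proof}
Choose $0 < y < 1$ with $[y] = 0$ in $\mathsf{K}(S)$.
The abelian group $G/N$ has finitely many generators $\gamma_{1}, \ldots, \gamma_{q}$.
Choose pairwise orthogonal non-zero idempotents $y_{1}, \ldots, y_{q} \leq y$.
By Lemma~\ref{lem:onto}, $\gamma_{i}$ is the image of some $a_{i} \in G(y_{i})$.
The $a_{i}$ commute, so they generate a finitely generated abelian group $A \leq G(y)$ that maps onto $G/N$.

Let $N$ act on the contractible complex $X(1)$ defined by $y$ and $A$.
Let $H = A_{0} \times \cdots \times A_{p} \times G(f)$ be the stabilizer in $G$ of an ordered $p$-simplex.
Since $[y] = 0$, we have $[f] = [1]$ and so $G(f) \cong G$.
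The subgroup $A_{0}$ maps onto $G/N$, and this has two consequences.
First, $G = NH$, so that $N$ is transitive on ordered $p$-simplices.
Second, the projection $N \cap H \rightarrow G(f)$ is surjective, since any element of $G(f)$ can be multiplied into $N$ by an element of $A_{0}$.
The kernel of this projection is a subgroup of $A_{0} \times \cdots \times A_{p}$, and so is finitely generated and abelian.
Hence $N \cap H$ is of type $\FF_{n}$.
It has finite index in the stabilizer in $N$ of the unordered simplex.
Theorem~\ref{them:brown}(1) now applies.
\end{proof}

\begin{proposition}\label{prop:corners}
Let $S$ satisfy (PI).
If $G(e)$ is of type $\FF_{n}$ for one non-zero idempotent $e$, then $G(u)$ is of type $\FF_{n}$ for every non-zero idempotent $u$.
\end{proposition}
\begin{proof}
We use induction on $n$, there being nothing to prove for $n = 0$.
Take $A$ trivial and $[y] = [u] - [e]$, and let $G(u)$ act on $X(u)$.
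Vertex stabilizers are isomorphic to $G(e)$.
Every other stabilizer has a subgroup $G(f)$ of finite index, with $f \neq 0$, and so is of type $\FF_{n-1}$ by induction.
Apply Theorem~\ref{them:brown}(1).
\end{proof}

\begin{remark}{\em
Theorem~\ref{them:commutator} applies to the R\"over--Nekrashevych groups, which are full groups of homeomorphisms containing a Higman--Thompson group.
For instance, those coming from contracting self-similar groups are finitely presented and have simple commutator subgroups \cite{Nek}.
These simple groups are therefore finitely presented even when they have infinite index.}
\end{remark}

\section{The complex associated with a higher rank graph}

In this section, $C$ is any admissible $k$-graph, $S = \mathsf{B}(C)$ and $G = \mathscr{G}(C)$.
We adapt Brown's poset of bases \cite{Brown} and Stein's passage to elementary intervals \cite{Stein}.
Versions of both in higher rank appear in \cite{FMWZ, Li}.
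We give the details because we need to bound the number of pieces that change within a simplex.

\subsection{Dissections}

The {\em dissections} of the identities of $C$ are defined recursively.
The set $\{v\}$ is the {\em trivial} dissection of $v$.
If $1 \leq i \leq k$, and $D_{x}$ is a dissection of $\dd(x)$ for each $x \in vC_{\varepsilon_{i}}$, then $\bigcup_{x} xD_{x}$ is a dissection of $v$.
Let $\mathsf{D}(v)$ be the set of dissections of $v$.
Three facts follow at once by induction:
the cylinders $Z(a)$, where $a \in D$, partition $Z(v)$;
each $vC_{\mm}$ is a dissection;
and dissections can be {\em grafted}, meaning that $\bigcup_{a \in D} aD_{a}$ is a dissection whenever $D \in \mathsf{D}(v)$ and $D_{a} \in \mathsf{D}(\dd(a))$.

Define $\delta_{D} \colon Z(v) \rightarrow \mathbb{N}^{k}$ by $\delta_{D}(w) = d(a)$ when $a \in D$ and $w \in Z(a)$.
This function determines $D$.
We order $\mathsf{D}(v)$ by putting $D \leq E$ when $\delta_{D} \leq \delta_{E}$ pointwise.
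Only finitely many dissections lie below a given one.
For $\mm \in \mathbb{Z}^{k}$, put $\mm^{+} = \mm \vee \mathbf{0}$.

\begin{lemma}\label{lem:restrict}
Let $D \in \mathsf{D}(v)$ and $a \in vC$.
There is a dissection $a^{\ast}D$ of $\dd(a)$ whose function is $w \mapsto (\delta_{D}(aw) - d(a))^{+}$.
\end{lemma}
\begin{proof}
We use induction on the construction of $D$, for all $a$ at once.
If $D$ is trivial then so is $a^{\ast}D$.
Let $D = \bigcup xD_{x}$, where $x$ runs over $vC_{\varepsilon_{i}}$.
If $d(a) \geq \varepsilon_{i}$ then $a = xb$ for one such $x$, and we take $a^{\ast}D = b^{\ast}D_{x}$.
Otherwise, the $i$th coordinate of $d(a)$ is zero while that of $\delta_{D}$ is everywhere positive.
For $z \in \dd(a)C_{\varepsilon_{i}}$, we then have
$$(\delta_{D}(azw) - d(a))^{+} = \varepsilon_{i} + (\delta_{D}(azw) - d(az))^{+}.$$
The first case supplies $(az)^{\ast}D$, and we take $a^{\ast}D = \bigcup_{z} z\,((az)^{\ast}D)$.
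\end{proof}

\begin{lemma}\label{lem:joins}
Let $D, E \in \mathsf{D}(v)$.
\begin{enumerate}
\item There is a dissection whose function is $\delta_{D} \vee \delta_{E}$.
\item Grafting is an order isomorphism from $\prod_{a \in D} \mathsf{D}(\dd(a))$ to the set of dissections above $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function of $\bigcup_{a \in D} aD_{a}$ takes the value $d(a) + \delta_{D_{a}}(w)$ at $aw$.
So grafting is an order embedding into the set of dissections above $D$.
Taking $D_{a} = a^{\ast}E$ gives the function $\delta_{D} \vee \delta_{E}$.
This proves (1) and, when $E \geq D$, the surjectivity in (2).
\end{proof}

Call $D$ {\em elementary} if $\delta_{D} \leq (1, \ldots, 1)$.
There are finitely many elementary dissections; let $\ell$ be the largest of their cardinalities.
By Lemma~\ref{lem:joins}(1), there is a greatest elementary dissection $D^{\circ}$ below any given $D$.
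The map $D \mapsto D^{\circ}$ preserves order.
If $D$ is non-trivial then it lies above some $vC_{\varepsilon_{i}}$, and so $D^{\circ}$ is non-trivial too.

\subsection{Frames}

A {\em chart} is an element $s \in S$ such that $\dd(s) \in C_{o}$; this identity is its {\em type}.
A {\em frame} of an idempotent $e$ is a finite set of charts whose ranges are pairwise orthogonal and have join $e$.
The {\em type vector} $\mathbf{t}(P) \in \mathbb{N}^{C_{o}}$ of a frame $P$ counts its charts of each type.
We write $P \leq Q$, and say that $Q$ {\em refines} $P$, if
$$Q = \bigcup_{s \in P} sD_{s} \quad \text{where } D_{s} \in \mathsf{D}(\dd(s)).$$
If $sa = tb \neq 0$, where $s,t \in P$ and $a,b \in C$, then $s = t$ and $a = b$.
So $P$ and $Q$ determine the $D_{s}$, and $P \cap Q$ consists of those $s$ for which $D_{s}$ is trivial.
By Lemma~\ref{lem:joins}(2), refinement is a partial order, and the refinements of $P$ form a poset isomorphic to $\prod_{s \in P} \mathsf{D}(\dd(s))$.
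In particular, intervals are finite.
Observe also that $P \leq Q$ implies $|P| \leq |Q|$.

Let $\mathcal{P}$ be the poset of frames of $1$.
The group $G$ acts on it by left multiplication.

\begin{lemma}\label{lem:frames}
The poset $\mathcal{P}$ is contractible.
Stabilizers of its elements are finite, and elements with the same type vector lie in the same orbit.
\end{lemma}
\begin{proof}
Write a chart $s$ as a finite join of elements $ab^{-1}$, and let $\mm$ lie above the degrees of all the $b$.
Each $x \in \dd(s)C_{\mm}$ equals $bc$ for one of these $b$, and then $sx = ac \in C$.
Thus each $P \in \mathcal{P}$ has a refinement consisting of arrows, and this in turn is refined by $C_{\mathbf{n}}$ for all large $\mathbf{n}$.
So $\mathcal{P}$ is directed, and hence contractible.
If $\theta \colon P \rightarrow Q$ is a type-preserving bijection between frames of $1$, then $\bigvee_{s \in P} \theta(s)s^{-1}$ is the only unit that induces $\theta$.
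This gives the other two claims.
\end{proof}

\subsection{Short intervals}

Fix $n \geq 1$.
A refinement $P \leq Q$ is {\em elementary} if all the $D_{s}$ are elementary.
It is {\em short} if it is elementary and $|Q \setminus P| \leq n\ell$.
If $P \leq P_{1} \leq Q_{1} \leq Q$ then $P \cap Q \subseteq P_{1} \cap Q_{1}$ and $|Q_{1}| \leq |Q|$, whence $|Q_{1} \setminus P_{1}| \leq |Q \setminus P|$.
So subintervals of short intervals are short.\\

\noindent
{\bf Definition.} $Y$ is the complex of those chains $P_{0} < \cdots < P_{p}$ in $\mathcal{P}$ for which $P_{0} \leq P_{p}$ is short.
It is invariant under $G$.

\begin{proposition}\label{prop:Y}
$Y$ is $(n-1)$-connected.
\end{proposition}
\begin{proof}
We build $\mathcal{P}$ from $Y$ by attaching the intervals $[P,Q]$ that are not short, in increasing order of cardinality.
Each is contractible, and is attached along the chains that do not contain both $P$ and $Q$.
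These chains form the suspension of $(P,Q)$.
By Lemma~\ref{lem:top}(4) and Lemma~\ref{lem:frames}, it is enough to show that this suspension is $(n-1)$-connected.

Suppose that $P \leq Q$ is not elementary.
For $R = \bigcup_{s \in P} sD_{s}$, put $R^{\circ} = \bigcup_{s \in P} sD_{s}^{\circ}$.
If $R \in (P,Q)$ then $R^{\circ}$ and $Q^{\circ}$ belong to $(P,Q)$, and $R \geq R^{\circ} \leq Q^{\circ}$.
So $(P,Q)$ is contractible by Lemma~\ref{lem:top}(1).

Suppose that $P \leq Q$ is elementary, and put $m = |P \setminus Q|$.
Then $n\ell < |Q \setminus P| \leq m\ell$, and so $m \geq n+1$.
The interval $[P,Q]$ is a product of $m$ intervals, each having at least two elements.
By Lemma~\ref{lem:top}(3), the suspension of $(P,Q)$ is an $m$-fold suspension of a possibly empty complex.
It is thus $(m-2)$-connected.
\end{proof}

\section{The group $\mathscr{G}(C)$ is of type $\mathrm{F}_{\infty}$}

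The customary next step would be to filter $Y$ by the number of charts.
That requires every large frame to refine many others, which need not be so here.
We shall instead map a complex lying over $Y$ to frames of bounded size.

\subsection{A criterion}

The following says that such a map is enough.
It is a variant of the argument by which finiteness properties pass to quasi-retracts \cite{Alonso}.

\begin{lemma}\label{lem:criterion}
Let a countable group $G$ act simplicially on an $(n-1)$-connected complex $W$, where $n \geq 1$.
Let $\lambda$ be an equivariant map from the vertices of $W$ to a $G$-set with finite stabilizers.
Suppose that the pairs $(\lambda(p),\lambda(q))$, where $p$ and $q$ are equal or adjacent, lie in finitely many orbits.
Then $G$ is of type $\FF_{n}$.
\end{lemma}
\begin{proof}
Let $\Omega$ be a finite set of orbit representatives for the image of $\lambda$.
Let $\widetilde{W}$ have as vertices the pairs $(p,g)$ with $g^{-1}\lambda(p) \in \Omega$, and as simplices the finite sets that project to simplices of $W$.
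The group acts diagonally.
Any section of the projection on vertices is simplicial, and its composite with the projection is contiguous to the identity of $\widetilde{W}$.
So $\widetilde{W} \simeq W$.
If $(p,g)$ and $(q,h)$ lie in a simplex, then $(\omega, g^{-1}h\omega')$ lies in one of the given orbits of pairs for some $\omega, \omega' \in \Omega$.
Stabilizers being finite, this confines $g^{-1}h$ to a finite set $\Theta_{0} \subseteq G$.

For a simplicial complex $L$, let $O(L)$ be the usual ordered model: the $\Delta$-complex whose cells are the tuples of vertices, repetitions allowed, that lie in a simplex.
It is homotopy equivalent to $L$.
Let $E$ be the ordered model of the complex of all finite subsets of $G$.
It is contractible and $G$ acts freely on it.
For finite $\Theta \subseteq G$, let $E_{\Theta}$ consist of the tuples $(g_{0}, \ldots, g_{p})$ with all $g_{i}^{-1}g_{j} \in \Theta$.
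These invariant subcomplexes exhaust $E$ and have finitely many orbits of cells in each dimension.

Since $E$ is free and $O(\widetilde{W})$ is $(n-1)$-connected, an equivariant map $E^{(n)} \rightarrow O(\widetilde{W})$ can be built one orbit of cells at a time.
Following it by $(p,g) \mapsto g$ gives an equivariant map $\psi \colon E^{(n)} \rightarrow E_{\Theta_{0}}$.
In the same way, since $E$ is contractible, there is an equivariant homotopy in $E$ from the inclusion of $E^{(n)}$ to $\psi$.
Given $\Theta$, the restriction of this homotopy to $E_{\Theta}^{(n)}$ lies in $E_{\Theta'}$ for some finite $\Theta' \supseteq \Theta \cup \Theta_{0}$, by compactness.

Let $\phi$ be a map from a sphere of dimension less than $n$ to $E_{\Theta}$, which we may take to be cellular.
It is null-homotopic in $E^{(n)}$, so $\psi\phi$ is null-homotopic in $E_{\Theta_{0}}$.
But $\phi \simeq \psi\phi$ in $E_{\Theta'}$.
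Now use Theorem~\ref{them:brown}(2).
\end{proof}

\subsection{Cofinality}

This is the only place in the section where cofinality is used.
For the corresponding question about $C^{\ast}$-algebras, see \cite{BCS}.

\begin{lemma}\label{lem:dichotomy}
Let $C$ be admissible and cofinal.
Then either $C^{\infty}$ is finite or $\mathsf{B}(C)$ satisfies (PI).
\end{lemma}
\begin{proof}
Put $H_{v} = \{u \in C_{o} \colon vCu \neq \varnothing\}$, and choose $v$ with $H_{v}$ minimal.
If $u \in H_{v}$ then $H_{u} \subseteq H_{v}$, so that $H_{u} = H_{v}$ and $uCv \neq \varnothing$.
By cofinality, there is an $\mm$ such that the arrows $x_{1}, \ldots, x_{q}$ of degree $\mm$ all have their domains in $H_{v}$.
Any arrow may be extended by one of degree $\mm$, and then by one with domain $v$.
So every non-empty open set contains a cylinder $Z(z)$ with $\dd(z) = v$.

Choose $c_{j} \in vC\dd(x_{j})$.
Then $c_{j}x_{j}^{-1}$ embeds $Z(x_{j})$ in $Z(v)$.
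If $Z(v)$ is a single point, it follows that $C^{\infty}$ is finite.
If not, $Z(v)$ contains two disjoint non-empty open sets, and so there are independent $a,b \in vCv$.
The cylinders $Z(a^{j}b)$ are pairwise disjoint, so that
$$s = \bigvee_{j=1}^{q} a^{j}bc_{j}x_{j}^{-1}$$
is defined.
It has domain $1$, and $\rr(s) \leq Z(a) < v$.
Given non-zero idempotents $e$ and $f$, choose $z$ with $\dd(z) = v$ and $Z(z) \leq f$.
Then $zse$ has domain $e$ and range strictly below $f$.
\end{proof}

\subsection{Forests}

In this subsection and the next, $C$ is admissible, $S = \mathsf{B}(C)$ satisfies (PI), and $n \geq 1$ is fixed.

We regard the identities as the generators of $\mathbb{N}^{C_{o}}$, and let $\cl \colon \mathbb{N}^{C_{o}} \rightarrow \mathsf{K}(S)$ be the monoid homomorphism with $\cl(v) = [v]$.
The {\em class} of a frame $J$ is $\cl(\mathbf{t}(J))$.
For a frame of $e \neq 0$, this is $[e]$.
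Dickson's lemma says that each subset of $\mathbb{N}^{C_{o}}$ has finitely many minimal elements.
So the set $\mathcal{Z}$ of minimal non-zero elements of $\cl^{-1}(0)$ is finite.
By repeated subtraction, each element of $\cl^{-1}(0)$ is a sum of elements of $\mathcal{Z}$.
(Finite generation of a kernel of this kind is also used in \cite{BBMZ}, to obtain finite presentations.)

For each $v \in C_{o}$ and $z \in \mathcal{Z}$, fix a frame $T_{v,z}$ of the idempotent $v$ with type vector $v + z$.
To obtain one, use (PI) to find a frame with this type vector of some idempotent $e$.
Then $[e] = [v]$, and we multiply on the left by an element with domain $e$ and range $v$.
Each $T_{v,z}$ has at least two charts; let $c \geq 1$ bound their cardinalities.
To replace a chart $s$ of type $v$ by the charts $sT_{v,z}$ is to make a {\em substitution}.
The inverses of substitutions are our rules for gluing.
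They need have nothing to do with dissections.\\

\noindent
{\bf Definition.} A {\em forest on a frame $J$} is a finite rooted forest whose nodes are charts, whose set of leaves is $J$, and in which the set of children of any other node $s$ is $sT_{\dd(s),z}$ for some $z \in \mathcal{Z}$.
An isolated node is both a root and a leaf.\\

The roots of a forest $F$ form a frame $\rho(F)$ of the same idempotent as $J$.
Write $F \leq F_{1}$ if $F$ is obtained from $F_{1}$ by deleting a set of non-leaves that is closed under taking parents.
This gives a finite poset $\mathcal{R}(J)$.
Its least element is the {\em trivial} forest, in which every node is a leaf.
The forests above $F$ form a poset isomorphic to $\mathcal{R}(\rho(F))$, and those strictly above $F$ have fewer roots.
Let $\mathcal{R}_{j}(J)$ consist of the forests with at most $j$ roots.

A {\em block} of $J$ is a chart $s$ together with a subset of $J$ of the form $sT_{\dd(s),z}$, called its {\em support}.
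Let $M(J)$ be the finite complex whose simplices are the sets of blocks with pairwise disjoint supports.

\begin{lemma}\label{lem:blocks}
The poset of non-trivial forests on $J$ is homotopy equivalent to $M(J)$.
\end{lemma}
\begin{proof}
Obtain $F^{\flat}$ from $F$ by deleting every node that has a child which is not a leaf.
The map $F \mapsto F^{\flat}$ is idempotent, preserves order and non-triviality, and satisfies $F^{\flat} \leq F$.
Its image on the non-trivial forests is the poset of simplices of $M(J)$.
Apply Lemma~\ref{lem:top}(1).
\end{proof}

The next lemma is a simple form of a criterion of Belk and Forrest \cite{BF}.

\begin{lemma}\label{lem:matching}
Suppose that each member of a finite set has a non-empty support with at most $c$ elements, and let $M$ be the complex of subsets with pairwise disjoint supports.
If $m \geq -1$ and $M$ has a simplex with more than $(m+1)c$ vertices, then $M$ is $m$-connected.
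\end{lemma}
\begin{proof}
This is clear for $m = -1$.
For $m \geq 0$, start with the given simplex and add the other vertices one at a time.
The link of a new vertex, at the moment it is added, is a complex of the same kind.
It contains all but at most $c$ vertices of the given simplex, and so is $(m-1)$-connected by induction.
By Lemma~\ref{lem:top}(4), every stage is $m$-connected.
\end{proof}

\begin{proposition}\label{prop:forests}
For each $\alpha \in \mathsf{K}(S)$, there is $h(\alpha) \in \mathbb{N}$ such that $\mathcal{R}_{j}(J)$ is $(n-1)$-connected for all frames $J$ of class $\alpha$ and all $j \geq h(\alpha)$.
\end{proposition}
\begin{proof}
Let $J$ have class $\alpha$.
Since $\mathsf{K}(S)$ is a group, we can write
$$\mathbf{t}(J) = x + z_{1} + \cdots + z_{q},$$
where $x$ is one of the finitely many minimal elements of $\cl^{-1}(\alpha)$ and $z_{i} \in \mathcal{Z}$.
There is therefore a number $h(\alpha)$ such that $|J| > h(\alpha)$ forces $q \geq 2(nc+1)$.
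In that case, choose disjoint subsets $J_{i} \subseteq J$ with type vectors $z_{i}$.
Adding one chart of $J_{2i-1}$ to $J_{2i}$ gives a set with type vector $v + z_{2i}$ for some $v$.
Let $\theta$ be a type-preserving bijection from $T_{v,z_{2i}}$ to this set.
Then $s = \bigvee_{t} \theta(t)t^{-1}$ is a chart of type $v$ with $st = \theta(t)$ for all $t$, and so the set is the support of a block.
We obtain $nc+1$ blocks with disjoint supports.
By Lemma~\ref{lem:matching}, $M(J)$ is $(n-1)$-connected for every frame $J$ of class $\alpha$ with $|J| > h(\alpha)$.

Now let $J$ be any frame of class $\alpha$ and let $j \geq h(\alpha)$.
We pass from $\mathcal{R}_{j}(J)$ to $\mathcal{R}_{j+1}(J)$ by adding the forests $F$ with exactly $j+1$ roots, no two of which are comparable.
The link of $F$ is the poset of forests strictly above it.
By Lemma~\ref{lem:blocks}, this is homotopy equivalent to $M(\rho(F))$, which is $(n-1)$-connected by the first paragraph.
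By Lemma~\ref{lem:top}(4), the inclusion $\mathcal{R}_{j}(J) \rightarrow \mathcal{R}_{j+1}(J)$ is bijective on $\pi_{i}$ for $i < n$.
After finitely many steps we reach $\mathcal{R}(J)$, which has a least element and so is contractible.
\end{proof}

\subsection{Combining the two sets of rules}

For a simplex $\sigma = \{P_{0} < \cdots < P_{p}\}$ of $Y$, put $Q_{\sigma} = P_{p}$ and $I_{\sigma} = P_{0} \cap P_{p}$.
The charts in $I_{\sigma}$ belong to every $P_{i}$, and we think of them as idle.
We shall glue only idle charts, so that the two sets of rules never interfere.

We have $|Q_{\sigma} \setminus I_{\sigma}| \leq n\ell$, and $Q_{\sigma}$ has class $[1]$.
So only finitely many $\alpha \in \mathsf{K}(S)$ occur as the class of some $I_{\sigma}$.
Choose $h$ with $h \geq n\ell + h(\alpha)$ for all of them.

Let $\tau \subseteq \sigma$ be a face.
Then $I_{\sigma} \subseteq I_{\tau}$ and $Q_{\tau} \leq Q_{\sigma}$.
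For a forest $F$ on $I_{\sigma}$, let $F^{\tau}$ be the forest on $I_{\tau}$ obtained by adding the charts of $I_{\tau} \setminus I_{\sigma}$ as isolated nodes.
Define a frame of $1$ by
$$\lambda(\sigma,F) = (Q_{\sigma} \setminus I_{\sigma}) \cup \rho(F).$$
Then $\lambda(\tau,F^{\tau}) = (Q_{\tau} \setminus I_{\sigma}) \cup \rho(F)$.
The elementary refinement $Q_{\tau} \leq Q_{\sigma}$ leaves $I_{\sigma}$ untouched, and so
\begin{equation}\label{eq:refine}
\lambda(\sigma,F) \text{ is an elementary refinement of } \lambda(\tau,F^{\tau}).
\end{equation}

\noindent
{\bf Definition.} $W$ is the set of pairs $(\sigma,F)$, where $\sigma$ is a simplex of $Y$, $F$ is a forest on $I_{\sigma}$, and $|\lambda(\sigma,F)| \leq h$.
It is partially ordered by putting $(\sigma,F) \leq (\tau,F_{1})$ when $\tau \subseteq \sigma$ and $F^{\tau} \leq F_{1}$.

\begin{lemma}\label{lem:W}
$W$ is $(n-1)$-connected.
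\end{lemma}
\begin{proof}
Order the simplices of $Y$ by reverse inclusion.
This poset is $(n-1)$-connected by Proposition~\ref{prop:Y}, and $(\sigma,F) \mapsto \sigma$ preserves order.
By Lemma~\ref{lem:top}(2), we need only show that each poset
$$W_{\tau} = \{(\sigma,F) \in W \colon \sigma \supseteq \tau\}$$
is $(n-1)$-connected.
If $(\sigma,F) \in W_{\tau}$ then $|\lambda(\tau,F^{\tau})| \leq h$ by (\ref{eq:refine}).
So $(\sigma,F) \mapsto (\tau,F^{\tau})$ is an order-preserving retraction of $W_{\tau}$, and it lies above the identity map.
Its image is isomorphic to $\mathcal{R}_{j}(I_{\tau})$, where $j = h - |Q_{\tau} \setminus I_{\tau}| \geq h - n\ell$.
The claim follows from Lemma~\ref{lem:top}(1), Proposition~\ref{prop:forests} and the choice of $h$.
\end{proof}

\begin{theorem}\label{them:finfty}
Let $C$ be an admissible higher rank graph such that $\mathsf{B}(C)$ satisfies (PI).
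Then $\mathscr{G}(C)$ is of type $\FF_{\infty}$.
\end{theorem}
\begin{proof}
Fix $n$ and construct $W$ as above.
Refinements and substitutions multiply charts on the right, whereas the group multiplies them on the left.
So $\mathscr{G}(C)$ acts on $W$, and $\lambda \colon W \rightarrow \mathcal{P}$ is equivariant.
By Lemma~\ref{lem:frames}, stabilizers in $\mathcal{P}$ are finite, and the values of $\lambda$, having at most $h$ charts, lie in finitely many orbits.

Suppose that $(\sigma,F) \leq (\tau,F_{1})$.
Since $F^{\tau} \leq F_{1}$, the frame $\lambda(\tau,F^{\tau})$ arises from $\lambda(\tau,F_{1})$ by substitutions.
There are at most $h$ of these, because each increases the number of charts.
By (\ref{eq:refine}), one elementary refinement then gives $\lambda(\sigma,F)$.
A frame admits only finitely many substitutions and elementary refinements.
So each value of $\lambda(\tau,F_{1})$ allows only finitely many values of $\lambda(\sigma,F)$, and these pairs of frames lie in finitely many orbits.
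By Lemma~\ref{lem:W} and Lemma~\ref{lem:criterion}, the group is of type $\FF_{n}$.
\end{proof}

\section{Properties of the commutator subgroup $\mathscr{G}(C)'$}

We need one consequence of aperiodicity before we can state the main theorem.

\begin{lemma}\label{lem:aperiodic}
Let $C$ be admissible and aperiodic, and put $G = \mathscr{G}(C)$.
Then $C^{\infty}$ has no isolated points, and $G' \cap G(e)$ is non-trivial for each non-zero idempotent $e$.
In particular, $G'$ is infinite.
\end{lemma}
\begin{proof}
If some cylinder is a single point, then $Z(v) = \{w\}$ for some identity $v$.
Two of the identities $w(j\varepsilon_{1},j\varepsilon_{1})$, where $j \in \mathbb{N}$, coincide.
This gives an identity $u$ such that $Z(u)$ is a single point, together with an arrow $a \in uCu$ of non-zero degree.
For every $x \in uC$, we have $Z(ax) = Z(u) = Z(ux)$.
So the pair $a,u$ violates aperiodicity.

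It follows that $e$ contains arbitrarily many pairwise disjoint cylinders, and hence three, $Z(a_{1})$, $Z(a_{2})$ and $Z(a_{3})$, for which the $a_{i}$ have the same domain.
Permuting them by means of the elements $a_{i}a_{j}^{-1}$ embeds the symmetric group on three letters in $G(e)$.
Its $3$-cycles lie in $G'$.
For the last claim, use infinitely many pairwise orthogonal idempotents.
\end{proof}

\begin{theorem}\label{them:main}
Let $C$ be a non-empty row finite $k$-graph, where $k \geq 1$, with no sources and finitely many identities.
\begin{enumerate}
\item If $C$ is cofinal, then every subgroup of $\mathscr{G}(C)$ containing $\mathscr{G}(C)'$ is of type $\FF_{\infty}$.
\item If $C$ is aperiodic and cofinal, then $C^{\infty}$ is the Cantor space, $\mathscr{G}(C)'$ is an infinite simple group of type $\FF_{\infty}$, and every normal subgroup of $\mathscr{G}(C)$ is of type $\FF_{\infty}$.
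\item Conversely, if $C$ is aperiodic and $\mathscr{G}(C)'$ is simple and finitely generated, then $C$ is cofinal.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $G = \mathscr{G}(C)$.

(1) We use Lemma~\ref{lem:dichotomy}.
If (PI) holds, combine Theorem~\ref{them:finfty} with Theorem~\ref{them:commutator}.
If $C^{\infty}$ is finite, then the kernel of the action of $G$ on $C^{\infty}$ has finite index.
Its elements are bisections $\{(w,\mm_{w},w) \colon w \in C^{\infty}\}$, and so it embeds in a finite power of $\mathbb{Z}^{k}$.
In this case every subgroup of $G$ is of type $\FF_{\infty}$.

(2) By Lemma~\ref{lem:aperiodic}, $C^{\infty}$ is the Cantor space and $G'$ is infinite.
So (PI) holds by Lemma~\ref{lem:dichotomy}, which makes $\mathcal{G}(C)$ purely infinite.
This groupoid is second countable, Hausdorff, effective and minimal; see \cite[Theorem~7.13 and Section~9]{LSV}.
By Theorem~\ref{them:matui}, $G'$ is simple and lies in every non-trivial normal subgroup of $G$.
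Now apply (1).

(3) Let $v \in C_{o}$, and let $U$ be the union of the cylinders $Z(x)$ with $vC\dd(x) \neq \varnothing$.
A path $w$ lies in $U$ exactly when $vCw(\mm,\mm) \neq \varnothing$ for all large $\mm$.
So $U$ is non-empty, open and invariant.
The union of the groups $G(e)$, for compact open $e \subseteq U$, is thus a normal subgroup of $G$.
It meets $G'$ non-trivially by Lemma~\ref{lem:aperiodic}, and so contains $G'$ by simplicity.
By finite generation, $G' \leq G(e)$ for a single $e \subseteq U$.
Then $G' \cap G(\bar{e})$ is trivial, and Lemma~\ref{lem:aperiodic} gives $\bar{e} = 0$.
Hence finitely many of the cylinders $Z(x)$ defining $U$ cover $C^{\infty}$.
Any $\mm$ above the degrees of these $x$ is as required in the definition of cofinality.
\end{proof}

\begin{remark}\label{rem:corners}{\em
In the situation of part (2), let $e$ be a non-zero idempotent.
Then $G(e)$ is of type $\FF_{\infty}$ by Proposition~\ref{prop:corners}.
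The monoid $e\mathsf{B}(C)e$ satisfies (PI), so every subgroup between $G(e)'$ and $G(e)$ is of type $\FF_{\infty}$ as well.}
\end{remark}

\section{Three kinds of concrete examples}

\subsection{Examples with no loops of any colour}

The $k$-graphs $C_{u}$ of \cite[Section~10.1]{LSV} have two identities and coordinate matrices
$$\begin{pmatrix} 0 & 2m_{i} \\ 2m_{i} & 0 \end{pmatrix}, \qquad 1 \leq i \leq k.$$
No edge is a loop, so the hypothesis on loops in \cite{Li} fails for every colour.
Each identity is joined to the other, so these graphs are cofinal.
By Theorem~\ref{them:main}(1), the groups $\mathscr{G}(C_{u})$ and their commutator subgroups are of type $\FF_{\infty}$.

\subsection{Examples with infinite abelianization}

For $k,R \geq 1$, an aperiodic cofinal $k$-graph $C_{k,R}$ with $R+1$ identities is constructed in \cite[Section~10.2]{LSV}.
Its coordinate matrices $M_{i}$ are such that every entry of $I - M_{i}^{t}$ is $-2$.
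Here Li's theorem does apply to $\mathscr{G}(C_{k,R})$, but one cannot reach the commutator subgroup by passing to finite index.

\begin{corollary}
The groups $\mathscr{G}(C_{k,R})'$ are pairwise non-isomorphic infinite simple groups of type $\FF_{\infty}$.
Each has infinite index in $\mathscr{G}(C_{k,R})$.
\end{corollary}
\begin{proof}
They are infinite, simple and of type $\FF_{\infty}$ by Theorem~\ref{them:main}(2).
The homology of $\mathcal{G}(C_{k,R})$ is that of the Koszul complex of the matrices $I - M_{i}^{t}$ \cite[Section~9]{LSV}.
Now $\mathbb{Q}^{R+1}$ is the direct sum of a subspace of dimension $R$ on which these matrices vanish and a line on which they are invertible.
So the $p$th homology group has rank $\binom{k}{p}R$.
These ranks determine $k$ and $R$, and the commutator subgroup determines the groupoid by \cite[Theorem~3.10]{Matui}.
Finally, the index map from the topological full group of a purely infinite groupoid to its first homology group is surjective \cite[Section~5]{Matui}, and here that group has rank $kR > 0$.
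\end{proof}

In rank one, Theorem~\ref{them:main} and Remark~\ref{rem:corners} remove the assumption that the first homology group vanishes from the $\FF_{\infty}$ statement in \cite[Corollary~6.25]{Matui}.
For example, the action of a non-abelian free group of finite rank on its boundary gives the groupoid of an irreducible shift of finite type whose topological full group has infinite abelianization \cite[Section~6.7.5]{Matui}.
The simple commutator subgroup is nevertheless of type $\FF_{\infty}$.

\subsection{An example that is not cofinal}

Let $C$ be the $1$-graph with identities $v$, $u_{1}$, $u_{2}$ and the following edges:
three loops at each $u_{i}$;
two edges in each direction between $u_{1}$ and $u_{2}$;
a loop $a$ at $v$;
and an edge $b \in vCu_{1}$.
Each identity is the codomain of at least two edges, so $C$ is admissible and aperiodic.

\begin{proposition}
For this graph, $G = \mathscr{G}(C)$ is not finitely generated.
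\end{proposition}
\begin{proof}
Put $\mu(Z(x)) = 1$ if $\dd(x) = u_{1}$ and $\mu(Z(x)) = -1$ if $\dd(x) = u_{2}$.
Since $3 - 2 = 1$, this is consistent with subdividing cylinders.
It therefore extends to an additive, $G$-invariant function on the compact open sets that omit the path $a^{\infty}$.
The complement $e_{q}$ of $Z(a^{q})$ is the disjoint union of $Z(u_{1})$, $Z(u_{2})$ and the $Z(a^{j}b)$ with $0 \leq j < q$.
So $\mu(e_{q}) = q$.

The only arrows with domain $v$ are the powers of $a$.
Hence each $g \in G$ lies above some $a^{p}(a^{q})^{-1}$.
It then carries $e_{q}$ onto $e_{p}$, so that $p = q$ and $g \in G(e_{q})$.
Thus $G$ is the union of the chain $G(e_{0}) \leq G(e_{1}) \leq \cdots$.
This chain is strictly increasing, by Lemma~\ref{lem:aperiodic} applied to the idempotents $Z(a^{q}b)$.
\end{proof}

\end{document}
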